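\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\st}[1]{\textsf{#1}}

\title{The optimal overhead of deterministic interactive coding\\ against an unknown number of erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties want to run an alternating $N$-bit protocol while an adversary erases $T$ of their transmissions, where $T$ is unbounded and unknown to them. Gelles and Iyer gave a deterministic binary scheme of length $2N+4T$ for this task.

We give an efficient deterministic binary scheme of length
\[
N+2T+O\Big(\sqrt{N\min\{N,T+1\}}\Big).
\]
We prove that this is optimal for every $T\ge1$, up to the constant in the last term, even among deterministic schemes that know $T$. Three symbols suffice for length $N+2T$, so three is the smallest alphabet size that allows this length.

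It follows that the best deterministic binary rate against a $\delta$-fraction of adversarial erasures is $1-\Theta(\sqrt\delta)$ as $\delta\to0$, and $\Theta(\frac12-\delta)$ as $\delta\to\frac12$.
\end{abstract}

\section{Introduction}

Suppose that two parties compute by talking over an unreliable link. Each message depends on the earlier ones, so they cannot encode the conversation in advance. The theory of \emph{interactive coding}, founded by Schulman~\cite{Sch92,Sch96}, asks how much longer the conversation must become in order to survive the noise.

Most coding schemes are given a bound on the noise. Dani et al.~\cite{DHMSY18} proposed that a scheme should instead adapt its length to whatever noise occurs. Gelles and Iyer~\cite{GI18} studied this question for \emph{erasures}, which replace a transmitted symbol by the mark $\bot$. They simulate any alternating protocol of length $N$, deterministically and despite $T$ erasures, using $N+2T$ symbols from an alphabet of size $4$, or $2N+4T$ bits.

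Their binary scheme loses a factor of two on the protocol and on the noise. We remove both factors at the price of one additional term.

\begin{theorem}[main]\label{thm:main}
Every alternating binary protocol of length $N$ has an efficient deterministic binary simulation that is correct under any finite number $T$ of erasures, does not know $T$, and has length at most
\[
N+2T+O\Big(\sqrt{N\min\{N,T+1\}}\Big).
\]
\end{theorem}

When $T=o(N)$ or $T=\omega(N)$, the length is $(1+o(1))(N+2T)$, asymptotically half of the bound in~\cite{GI18}. The excess over $N+2T$ stays $O(N)$ however large $T$ becomes. Our second result shows that the additional term is necessary.

\begin{theorem}[lower bound]\label{thm:lower}
There is $c>0$ such that for every large enough even $N$ some alternating binary protocol $\pi$ of length $N$ has the following property. For every $T\ge1$, every deterministic binary scheme with a fixed order of speaking that simulates $\pi$ under at most $T$ erasures has worst-case length at least
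\[
N+2T+c\sqrt{N\min\{N,T\}}.
\]
The scheme may depend on $T$ and need not be efficient.
\end{theorem}

We also improve the other half of the theorem of Gelles and Iyer: length $N+2T$ is achievable with $3$ symbols instead of $4$ (Theorem~\ref{thm:ternary}). By Theorem~\ref{thm:lower}, it is not achievable with $2$.

We have not optimized the constant in Theorem~\ref{thm:main}. When $T/N$ lies between two absolute constants, the bound $2N+4T$ can be numerically smaller. The ternary improvement holds for all $N$ and $T$.

\subparagraph{Organization.}
Section~\ref{sec:model} defines the model. Section~\ref{sec:low} gives the ternary scheme and a binary scheme for small $T$. Section~\ref{sec:high} gives a binary scheme for large $T$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and derives the bounds on the rate. No proof relies on an outside result.

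\subsection{Coding Schemes Overview}

With three symbols, a party can repeat its current symbol until it has a new bit, and then switch to one of the other two. The switch announces the bit and also tells its value. With two symbols, a switch can do only the first of these.

When erasures are rare, the parties run a chunk of $k$ bits unprotected and then check that nothing was erased. The checks cost $O(N/k)$ and the failures cost $O(Tk)$. Shrinking $k$ as failures accumulate balances the two costs.

\paragraph{Many erasures.}
Here an erasure may cost only two timesteps, which is the cost of blocking one direction of the channel for a round. We construct a finite-state handshake that carries one bit with one-sided error: a $1$ may be read as $0$, but not conversely. Apart from two timesteps per erasure, it has constant cost. To cause an error, the adversary must block \emph{both} directions in many rounds, and these wasted erasures pay for the error. Three handshakes emulate one use of a ternary erasure channel, over which we run the ternary scheme.

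\paragraph{The lower bound.}
The adversary chooses the inputs gradually and tracks a potential that measures wasted communication. Suppose that no choice of inputs wastes a small constant fraction of a bit during the next $O(k)$ timesteps. We show that the parties must then reach a point where they essentially send the next $k$ bits of the protocol uncoded, on \emph{all} $2^k$ continuations. No string is left with which to report an erasure, and so one erasure wastes $\Omega(k)$ timesteps. The main difficulty is to pass from most continuations to all of them, since a single unused string could serve as an alarm.

\subsection{Related Work}

See~\cite{Gel17} for a survey. For an unknown number of oblivious bit flips, Dani et al.~\cite{DHMSY18} give a randomized scheme of length $N+O(T)+\tilde O(\sqrt{N(T+1)})$. Fargion, Gelles and Gupta~\cite{FGG24} obtain length $O(N+T)$ with exponentially small error. For an unknown number of erasures, the best deterministic binary bounds that we know are those of~\cite{GI18}, namely $2N+4T$, and $3N+3T$ through a three-bit encoding described there. Aggarwal and Mukherjee~\cite{AM24} analyze a similar parity-bit scheme under random erasures.

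For a known fraction of erasures, the maximal resilience is $1/2$~\cite{FGOS15}. Efremenko, Gelles and Haeupler~\cite{EGH16} attain it with four symbols. Gupta and Zhang~\cite{GZ22} attain $\frac12-\varepsilon$ with two symbols, using about $N/\varepsilon$ blocks of about $1/\varepsilon$ rounds. Section~\ref{sec:high} reduces this length to the optimal $O(N/\varepsilon)$, without knowledge of $\varepsilon$.

For a small fraction $\delta$ of erasures, Gelles and Haeupler~\cite{GH17} give \emph{randomized} schemes of rate $1-\Theta(\delta\log\frac1\delta)$. Theorem~\ref{thm:lower} shows that their randomness is necessary. The rate limitations of Kol and Raz~\cite{KR13} and of Efremenko et al.~\cite{EKPS23} use protocols that do not alternate bit by bit. Haeupler~\cite{Hae14} conjectured a $\sqrt\delta$ loss for bit flips, based on the balance between checking and repeating. We prove that this balance governs deterministic schemes under adversarial erasures. His conjecture concerns randomized schemes, and we do not settle it.

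Several ingredients are borrowed. Repeating a message until it is answered comes from the alternating bit protocol~\cite{BSW69} and is used in~\cite{EGH16,GI18}. Encoding data by symbol changes is a standard signalling technique. Running and then checking a chunk goes back to~\cite{Sch92}, and adapting the chunk length to the noise follows~\cite{DHMSY18}. Exchanging roles by a binary handshake appears in~\cite{GZ22}. The lower bound uses the familiar method of keeping dense sets of inputs and regaining density by discarding coordinates; see~\cite{NW93,RM99}.

\section{Model Definition}\label{sec:model}

\subparagraph*{Standard notations.}
Logarithms are binary. The empty string is $\lambda$, juxtaposition of strings is concatenation, and $\bar c=1-c$ for a bit $c$.

\subparagraph*{Interactive computation.}
Alice holds $x$ and Bob holds $y$. As in~\cite{GI18}, the noiseless protocol $\pi$ is binary and alternating, Alice speaks first, and the length $N$ is even. A scheme \emph{simulates} $\pi$ if both parties output its transcript on $(x,y)$.

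\subparagraph*{Erasures.}
In each timestep one party speaks and the other listens. The adversary, who knows the inputs, decides whether the symbol is delivered or replaced by $\bot$. The speaker is not told which happened. We write $T$ for the total number of erasures, which is finite.

\subparagraph*{Coding scheme: order of speaking, silence and termination.}
All schemes are deterministic, and the speaker of each timestep is fixed in advance. Our constructions alternate, while the lower bound allows any fixed order. We use the termination rule of~\cite{GI18}. An active speaker must send a symbol. A terminated party is heard as silence, and erasures of silence count towards $T$.

The \emph{length} of an execution is the last timestep in which a symbol is sent, so it also bounds the communication. A scheme is \emph{efficient} if it runs in time polynomial in $N+T$, given the next-bit functions of $\pi$.

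The \emph{surplus} of a time interval is its number of timesteps minus twice its number of erasures. In all our schemes, Alice terminates after an even timestep at which both parties know the transcript, and Bob terminates as soon as he hears silence.

\begin{lemma}\label{lem:surplus}
In such a scheme, if the surplus up to Alice's termination is at most $s$, then the length is at most $s+2T$.
\end{lemma}
\begin{proof}
If $T_1$ erasures precede Alice's termination, she terminates by time $s+2T_1$. If the first $T_2$ of her silent timesteps are erased and the next one is not, Bob sends his last symbol $2T_2$ timesteps after she terminates. Finally, $T_1+T_2\le T$.
\end{proof}

\section{A coding scheme for a small number of erasures}\label{sec:low}

\subsection{A Ternary Building Block}

Each party has a \emph{current symbol} in $\mathbb Z_3$, initially $0$, which it sends in each of its timesteps. It also keeps a record of the other party's symbol. Alice starts with a \emph{token}.

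To \emph{hand over} a bit $b$, the holder of the token adds $1+b$ to its symbol and gives up the token. A party that receives a symbol different from its record reads $b$ from the difference, updates the record, and takes the token. In the scheme $\Pi_3$, the holder always hands over the next bit of $\pi$, and Alice terminates when she obtains the last bit.

\begin{theorem}\label{thm:ternary}
$\Pi_3$ simulates $\pi$. Its surplus up to Alice's termination is at most $N$, and its length is at most $N+2T$.
\end{theorem}
\begin{proof}
Between two changes of one party's symbol, the other party has taken the token, and so has seen the first change. Hence every change is decoded correctly and exactly once. If the first $e$ copies of a new symbol are erased and the next is delivered, the hand-over takes $2e+1$ timesteps and has surplus at most $1$. There are $N$ hand-overs, and Lemma~\ref{lem:surplus} applies.
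\end{proof}

\subsection{The Coding Scheme}

Pad $\pi$ to $4n$ bits, where $n=\lceil N/4\rceil$, and divide time into \emph{frames} of four timesteps. By default, each party uses its two timesteps in a frame to send a two-bit encoding of its current symbol. Hand-overs work as above, except that parties act at the ends of frames and ignore pairs that contain an erasure.

The scheme $\Pi_{\rm low}$ is a sequence of \emph{attempts}. At the start of an attempt Alice has the token, and the parties agree on a prefix of the transcript and on the number $F$ of failed attempts. If $4n'$ bits remain to be simulated, let
\[
k=\min\Big\{n',\ \big\lceil\sqrt{n/(F+1)}\,\big\rceil\Big\}.
\]
\begin{enumerate}
\item Alice adds $1$ to her symbol. Let $i$ be the first frame in which she sends the new symbol.
\item Bob notices the change at the end of some frame $i'\ge i$. He adds $1$ to his symbol and sends it in frame $i'+1$. The next $k$ frames are his \emph{window}. In them he runs $\pi$ from the agreed prefix, reading erased bits as $0$. He then returns to the default behavior.
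\item Let $j$ be the first frame in which Alice receives an unerased pair other than Bob's old symbol. If $j=i+1$, she runs $\pi$ in frames $j+1,\dots,j+k$ in the same way. Otherwise she keeps sending her symbol in these frames and ignores what she receives. After frame $j+k$ she adds $1$ to her record and takes the token.
\item Alice hands over $1$ if $j=i+1$ and she saw no erasure while running $\pi$, and $0$ otherwise. Bob hands back $1$ if her bit is $1$ and he saw no erasure in his window, and $0$ otherwise.
\end{enumerate}
If Bob's bit is $1$, the attempt \emph{succeeds} and both parties append the $4k$ new bits. Otherwise both increase $F$. Alice terminates when her transcript is complete.

\subsection{Analysis}

Call a frame \emph{clean} if it contains no erasure.

\begin{lemma}\label{lem:attempt}
After each attempt the parties agree on $F$ and on a correct prefix. An attempt without erasures succeeds. An attempt has at most $k+4$ clean frames if it succeeds, and at most $2k+4$ in any case.
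\end{lemma}
\begin{proof}
Bob sends his old symbol through frame $i'$. Thus $j\ge i'+1$, and his window ends by frame $j+k$. If $j=i+1$, then $i'=i$ and the parties run $\pi$ in the same frames. Hence Alice sends only her current symbol outside Bob's window, and Bob sends only his current symbol after frame $j+k$. Both hand-overs in Step~4 are therefore decoded correctly. Success means that $\pi$ ran in synchrony and without erasures. This proves the first two claims.

Frames $i,\dots,i'$ include at most one clean frame, and so does each hand-over. If frame $i'+1$ is clean, then $j=i'+1$. Otherwise $j$ is at most the first clean frame after Bob's window. So frames $i'+1,\dots,j$ include at most $k+1$ clean frames, and at most one in a successful attempt. Adding the $k$ frames after $j$ gives the bounds.
\end{proof}

\begin{theorem}\label{thm:low}
$\Pi_{\rm low}$ simulates $\pi$, and Alice terminates by time $N+O(\sqrt{N(T+1)}+T)$.
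\end{theorem}
\begin{proof}
At most $T$ attempts fail. Their values of $k$ sum to at most $\sum_{a=1}^T(\sqrt{n/a}+1)\le2\sqrt{nT}+T$. The values of $k$ in successful attempts sum to $n$, and all but the last are at least $\sqrt{n/(T+1)}$. So there are at most $\sqrt{n(T+1)}+1$ successes. At most $T$ frames are not clean. By Lemma~\ref{lem:attempt}, the number of frames is at most $n+8\sqrt{n(T+1)}+7T+4$.
\end{proof}

\section{A coding scheme for a large number of erasures}\label{sec:high}

\subsection{The Coding Scheme}

The main tool is a \emph{handshake} in which a \emph{writer} tries to convey a bit $b$ to a \emph{reader}. In each \emph{round} the reader sends a bit, the writer updates his state and sends a bit, and the reader updates her state. The bit sent depends only on the sender's state.

A \emph{visit} is a maximal stay in one state. A delivered bit is \emph{late} if its receiver has already seen an erasure during the current visit. A party stays in its state in all cases not listed below.

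\begin{center}
\begin{tabular}{lcl}
\multicolumn{3}{l}{\textbf{Algorithm 1: the reader.} She starts in \st{Ask}, with output $0$.}\\\hline
State & Sends & Transitions\\\hline
\st{Ask} & 1 & on $1$, go to \st{Test}; on a late $0$, go to \st{Probe}\\
\st{Probe} & 0 & on $1$, finish; on $0$, go to \st{Ask}\\
\st{Test} & 0 & on $0$, set the output to $1$ and go to \st{Ask};\\
 & & on $1$, in the 10th round of the visit or later, go to \st{Release}\\
\st{Release} & 1 & on $0$, go to \st{Wait}; on a late $1$, go to \st{Retest}\\
\st{Retest} & 0 & on $1$, go to \st{Release}\\
\st{Wait} & 0 & on $1$, finish\\\hline
\end{tabular}

\bigskip
\begin{tabular}{lcl}
\multicolumn{3}{l}{\textbf{Algorithm 2: the writer.} He starts in \st{Idle}, with input $b$.}\\\hline
State & Sends & Transitions\\\hline
\st{Idle} & 0 & on $1$, go to \st{Pulse} if it was visited fewer than $17b$ times, else to \st{Hold}\\
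\st{Pulse} & 1 & on $0$, or on the 10th erasure of the visit, go to \st{Idle}\\
\st{Hold} & 1 & on $0$, go to \st{Sure}; on a late $1$, go to \st{Drop}\\
\st{Drop} & 0 & on $0$, go to \st{Done}; on a late $1$, go to \st{Hold}\\
\st{Sure} & 1 & on $1$, go to \st{Last}\\
\st{Last} & 0 & on $0$, go to \st{Done}\\
\st{Done} & 1 & none\\\hline
\end{tabular}
\end{center}

We call a visit to \st{Pulse} a \emph{pulse}. Only a pulse can make the writer's bit fall from $1$ to $0$ while the reader sends $0$, and this is how she recognizes $b=1$. The other states end the handshake without imitating a pulse.

\subparagraph*{Chaining handshakes.}
Between handshakes one party is the \emph{leader} and the other is the \emph{follower}. Each has a \emph{rest bit}, known to both. The follower repeats his rest bit until he receives the complement of the leader's rest bit. Initially Alice leads and both rest bits are $0$. There are two operations.

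In a handshake, the leader is the reader. In Algorithms~1 and~2, the bit $0$ stands for the sender's rest bit and $1$ for its complement. On entering \st{Done}, the writer complements his rest bit and waits as the follower of the next operation.

In a \emph{pass}, the leader complements her rest bit and becomes the follower. The other party becomes the leader on receiving the new bit. Like a hand-over, a pass has surplus at most $1$.

The scheme $\Pi_{\rm high}$ emulates $\Pi_3$. To emulate a timestep in which the leader sends $s\in\mathbb Z_3$, the parties perform a pass and then three handshakes, numbered $0,1,2$. The sender, now the writer, uses $b=1$ in handshake $s$ and $b=0$ in the other two. The receiver obtains the number of a handshake with output $1$, or $\bot$ if there is none. The receiver is now the leader, as the next emulated timestep requires.

\subsection{Analysis}

\subparagraph*{Preliminaries.}
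A round is \emph{clean} if both of its bits are delivered, and \emph{dead} if both are erased. The \emph{score} of a sequence of rounds is the number of clean rounds minus the number of dead rounds, which is half its surplus. A visit to \st{Hold} or \st{Drop} is \emph{primed} once the writer has seen an erasure in it. A pulse is \emph{lost} if it starts and ends within one visit of the reader to \st{Ask}.

\subparagraph*{Technical lemmas and proof of correctness.}
We first determine which pairs of states can occur.

\begin{lemma}\label{lem:states}
When the reader enters a state, the writer's state is as follows.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\st{Ask}: & \st{Idle} or primed \st{Drop} & \st{Release}: & \st{Sure} or primed \st{Hold}\\
\st{Probe}: & \st{Idle} or \st{Drop} & \st{Retest}: & \st{Sure} or \st{Hold}\\
\st{Test}: & \st{Pulse} or \st{Hold} & \st{Wait}: & \st{Last} or \st{Drop}
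\end{tabular}
\end{center}
A visit to \st{Test} leads to \st{Ask} if it starts with \st{Pulse}, and to \st{Release} if it starts with \st{Hold}. In the latter case it has at most $10$ clean rounds. In every other visit of the reader, only the last round can be clean.

The reader finishes only when the writer is in \st{Done}, and from the time he enters \st{Done} until she finishes, she sends only $0$.
\end{lemma}
\begin{proof}
We use induction on the reader's visits. Initially the writer is in \st{Idle}.

\emph{\st{Ask}.} The writer receives only $1$ or $\bot$, so he stays among \st{Idle}, \st{Pulse}, \st{Hold} and \st{Drop}. In the first round in which he receives a bit, he answers $1$. From that round on, any bit delivered to the reader ends the visit, since it is either this answer or late. She goes to \st{Test} if he is sending $1$, and to \st{Probe} if he is sending $0$.

\emph{\st{Release}.} The writer stays among \st{Sure}, \st{Last}, \st{Hold} and \st{Drop}, and answers the first delivered bit with $0$. The same argument applies.

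\emph{\st{Probe}.} The first bit delivered to the reader ends the visit. A writer in \st{Idle} stays there. A writer in \st{Drop} goes to \st{Done} if he receives a bit, and then the reader finishes. If he receives no bit, he is primed when she returns to \st{Ask}.

\emph{\st{Test}.} A writer in \st{Pulse} goes to \st{Idle} on the first delivered bit, and in any case before he speaks in the 10th round. He stays there. So the visit leads to \st{Ask}, and a clean round ends it. A writer in \st{Hold} sends $1$ throughout. He goes to \st{Sure} if he receives a bit, and is primed otherwise. Only the first nine rounds and the last round can be clean.

\emph{\st{Retest}.} The writer sends $1$ throughout, so the first bit delivered to the reader ends the visit. He ends in \st{Sure} or primed \st{Hold}, as before.

\emph{\st{Wait}.} The writer sends $0$ until he receives a bit, and then goes to \st{Done}. The next bit delivered to the reader makes her finish.
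\end{proof}

The last statement of the lemma justifies the chaining: a follower does not start the next operation before the leader does.

\begin{lemma}\label{lem:score}
The handshake finishes. If $b=0$, the output is $0$ and the score is at most $14$. If $b=1$, the score is at most $48$. If $b=1$ and the output is $0$, the score is at most $-105$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:states}, every visit of the reader has boundedly many clean rounds, and so it ends. Each entry to \st{Probe} or \st{Retest} needs an erasure in the preceding visit, and each return from \st{Test} to \st{Ask} uses up a pulse. Hence there are finitely many visits.

Call a pulse \emph{seen} if it is not lost. Pulses start only during visits to \st{Ask}, so a seen pulse is in progress when the reader enters \st{Test}. Thus the output is $1$ exactly when some pulse is seen. The writer reaches \st{Hold} before the end, so there are exactly $17b$ pulses.

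Consider a visit to \st{Ask} with $i$ lost pulses. A lost pulse ends by ten erasures. In the first nine of these rounds the writer sends $1$ and the visit continues, so these rounds are dead. The visit therefore has score at most $1-9i$. There are three ways to return to \st{Ask}.
\begin{enumerate}
\item \emph{Through \st{Test}.} One pulse is seen, and the two visits have score at most $2-9i$.
\item \emph{Through \st{Probe}, with the writer in \st{Idle}.} If $i\ge1$, the two visits have score at most $2-9i\le-7i$. If $i=0$, the writer received no bit during \st{Ask}, since only a lost pulse could have brought him to \st{Idle} afterwards. That visit then has no clean round, and the erasure that made the reader's $0$ late lies in a dead round. The two visits have score at most $-1+1=0$.
\item \emph{Through \st{Probe}, with the writer in \st{Drop}.} The writer received no bit during \st{Probe}, so that visit has no clean round. If the visit to \st{Ask} has a clean round, then during it the writer entered \st{Hold} and moved on to \st{Drop}. He saw an erasure in \st{Hold}, and that round is dead because his $1$ did not end the visit. The two visits have score at most $-9i$.
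\end{enumerate}
The last visit to \st{Ask} is followed either by a final \st{Probe}, of score at most $1$, or by a \st{Test} of score at most $10$. In the second case there follow some pairs of visits \st{Release}, \st{Retest}, and then a \st{Release} and a \st{Wait}, each of score at most $1$.

Consider one such pair. If the writer received no bit during \st{Release}, that visit has score at most $-1$, as in case~2, so the pair has score at most $0$. Otherwise he entered \st{Drop} and returned to \st{Hold}, which gives a dead round, as in case~3. The pair then has positive score only if \st{Retest} has a clean round. In that event its score is $1$ and the writer moves from \st{Hold} to \st{Sure}, which happens at most once. So all the pairs together have score at most $1$.

Summing, the handshake has score at most
\[
14+2\cdot\#\{\text{seen pulses}\}-7\cdot\#\{\text{lost pulses}\}.
\]
This gives the three bounds $14$, $14+2\cdot17=48$ and $14-7\cdot17=-105$.
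\end{proof}

\begin{theorem}\label{thm:high}
$\Pi_{\rm high}$ simulates $\pi$. Its surplus up to Alice's termination is at most $153N$, and its length is at most $153N+2T$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:score}, each emulated symbol is either delivered correctly or erased. A delivered symbol has surplus at most $1+2(14+14+48)=153$. An erased symbol has surplus at most $1+2(14+14-105)=-153$; in particular, only finitely many are erased. Hence the real surplus is at most $153$ times the surplus of the emulated run of $\Pi_3$. Apply Theorem~\ref{thm:ternary} and Lemma~\ref{lem:surplus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\Pi_{\rm low}$ for $2N$ timesteps. Any party that is still active then starts $\Pi_{\rm high}$ from the beginning. On hearing silence, Bob outputs whichever of his two transcripts is complete. If Alice terminates in the first stage, his first transcript is complete, and afterwards he receives only erasures or silence. So the scheme is correct. It is efficient because both stages are.

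The surplus up to Alice's termination is at most $155N$, so the length is always at most $155N+2T$. If $T+1\le\kappa N$ for a small enough constant $\kappa$, Theorem~\ref{thm:low} shows that Alice terminates in the first stage, by time $N+O(\sqrt{N(T+1)})$. Lemma~\ref{lem:surplus} then gives the claimed bound. If $T+1>\kappa N$, the bound $155N+2T$ already has the claimed form.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

\subsection{The Hard Protocol}

Consider the binary tree whose nodes are the strings of length at most $N$. Alice owns the internal nodes of even depth and Bob owns those of odd depth. A party's input assigns a bit, or \emph{label}, to each of its nodes. The protocol $\pi$ follows the labels from the root, and its transcript is the leaf reached. An input is \emph{consistent} with a node $u$ if its labels at proper prefixes of $u$ point towards $u$.

Fix a deterministic binary scheme for $\pi$. Until Lemma~\ref{lem:final} we study the variant in which a party sends $0$ whenever it has terminated or its behavior is undefined. The variant agrees with the scheme up to the first termination.

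\begin{definition}
A \emph{position} consists of a time $t$, an erasure pattern on the first $t$ timesteps, a node $v$, and nonempty sets $X,Y$ of inputs. All pairs in $X\times Y$ must lead through $v$ and produce the same received symbols up to time $t$.

Let $p$ be the fraction of Alice's labelings of the subtree of $v$ that occur as restrictions of members of $X$, and define $q$ likewise for Bob. The \emph{lag} of the position is $t-|v|$, and its \emph{weight} is $2^{t-|v|}pq$.
\end{definition}

The initial position, with all inputs allowed, has weight $1$. An \emph{extension} of a position is a position obtained by continuing for zero or more timesteps, shrinking $X$ and $Y$, and moving $v$ within its subtree. It is \emph{noiseless} if it adds no erasure. A position of lag $\ell$ is \emph{$(B,h)$-bounded} if every noiseless extension by at most $h$ timesteps has weight at most $B2^\ell$.

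The lemmas below are applied only at nodes of depth at most $N/4+1$, and they look at most $20$ levels further down. We take $N$ large enough for these levels to exist. All constants are absolute.

\subsection{Analysis}

\subparagraph*{Preliminaries.}
Fix a $(B,h)$-bounded position of lag $\ell$. Keep one member of $X$, and one of $Y$, for each restriction to the subtree of $v$, and identify these inputs with their restrictions. Name nodes relative to $v$, so that $v$ becomes $\lambda$.

Let $\mu$ be the uniform measure on pairs of labelings of this subtree. Let $[u]$ be the set of pairs that lead through $u$, so that $\mu([u])=2^{-|u|}$. For a bit string $\sigma$, let $R_\sigma=X_\sigma\times Y_\sigma$ be the rectangle of pairs in $X\times Y$ whose next $|\sigma|$ transmissions, without erasures, are $\sigma$. Put $m(\sigma,u)=\mu(R_\sigma\cap[u])$.

Let $C(\sigma,u)$ be the set of pairs in $[u]$ that agree on the subtree of $u$ with some pair in $R_\sigma\cap[u]$. If $R_\sigma\cap[u]$ is nonempty, it defines an extension at the node $u$, which we denote by $\langle\sigma,u\rangle$. Its weight is $2^{\ell+|\sigma|}\mu(C(\sigma,u))$. Therefore
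\begin{equation}\label{eq:H}
m(\sigma,u)\le\mu(C(\sigma,u))\le B2^{-|\sigma|}\qquad\text{for all $u$ and all $|\sigma|\le h$.}
\end{equation}
Define the \emph{fill}, the \emph{density} and the \emph{minority share} by
\[
f(\sigma,u)=\frac{2^{|\sigma|}m(\sigma,u)}{B},\qquad
d(\sigma,u)=2^{|u|}m(\sigma,u),\qquad
\gamma(\sigma,u)=\min_{a\in\{0,1\}}\frac{m(\sigma,ua)}{m(\sigma,u)}.
\]
Fills and densities lie in $[0,1]$. If $|\sigma|+j\le h$, then $f(\sigma,u)$ is the average of $f(\sigma\tau,u)$ over $\tau\in\{0,1\}^j$. For each such $\tau$ we get
\begin{equation}\label{eq:avg}
1-f(\sigma\tau,u)\le2^j\big(1-f(\sigma,u)\big),\qquad
d(\sigma\tau,u)\le2^{-j}\,\frac{d(\sigma,u)}{f(\sigma,u)}.
\end{equation}

\subparagraph*{Technical lemmas.}
The first lemma says that once much has been revealed below $u$, the label of $u$ must be nearly determined.

\begin{lemma}\label{lem:fork}
Let $c_1=2^{368}$.
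\begin{enumerate}
\item[(a)] If $|\sigma|\le h$ and $f(\sigma,u)\ge1/4$, then $\gamma(\sigma,u)\le c_1d(\sigma,u)^{15}$.
\item[(b)] If $|\sigma|+j\le h$ and some bit $a$ satisfies $f(\sigma\tau,ua)>1/2$ for all $\tau\in\{0,1\}^j$, then $\gamma(\sigma,u)\le c_1\big(2^{1-j}d(\sigma,u)\big)^{15}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $m,d,\gamma$ for the values at $(\sigma,u)$, and let $R_\sigma\cap[u]=X'\times Y'$. By symmetry, assume that Alice owns $u$ and that $u1$ is the heavier child. We may assume $\gamma>0$.

Let $p',q'$ be the densities of $X',Y'$ among labelings consistent with $u$, so that $d=p'q'$. Let $p_a$ be the density of $X'$ among labelings consistent with $ua$. Then $p_1\ge p'$ and $p_0=2\gamma p'$. Let $q_a$ be the density of the projection of $Y'$ to the subtree of $ua$. Then $q'\le q_0q_1$. By~\eqref{eq:H} and the hypothesis, $\mu(C(\sigma,z))\le4m$ for every node $z$. In particular,
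\[
4m\ge\mu(C(\sigma,u1))\ge2^{-|u|-1}p_1q_1\ge\frac{mq_1}{2q'}.
\]
Hence $q_0\ge q'/q_1\ge1/8$.

Now consider the nodes $16$ levels below $u0$. Fix all of Alice's labels outside their subtrees, consistently with $u0$, so that the remaining fiber of $X'$ has density at least $p_0$. Exactly $2^8$ of these nodes $z$ are consistent with the fixed labels. For each of them, let $p_z$ be the density of the projection of the fiber to the subtree of $z$. The subtrees are disjoint, so $\prod_zp_z\ge p_0$.

Among Bob's labelings of the subtree of $u0$ that are consistent with $z$, let $q_z$ be the fraction that lie in the projection of $Y'$. These $2^8$ classes partition his labelings equally, so the average of $q_z$ is $q_0\ge1/8$. Thus at least $16$ nodes have $q_z\ge1/16$, and one of them has $p_z\ge p_0^{1/16}$. For this node,
\[
4\cdot2^{-|u|}d=4m\ge\mu(C(\sigma,z))\ge2^{-|u|-17}\,p_0^{1/16}/16.
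\]
So $p_0\le(2^{23}d)^{16}$, and $\gamma\le p_0/d\le c_1d^{15}$.

(b) Since $f(\sigma\tau,u)\le1$, the child $ua$ is the heavier one for every $\tau$. Also $f(\sigma,u)>1/2$, so $d(\sigma\tau,u)\le2^{1-j}d(\sigma,u)$ by~\eqref{eq:avg}. Part~(a) bounds the share of $u\bar a$ in each $R_{\sigma\tau}\cap[u]$, and hence in their union.
\end{proof}

Next, if the fill is nearly $1$ and the label of $u$ is undetermined, then almost nothing has been revealed.

\begin{lemma}\label{lem:product}
Let $0<\eta\le1/2$ and $|\sigma|+\lceil\log(1/\eta)\rceil\le h$. If $f(\sigma,u)\ge1-\eta$ and $\gamma=\gamma(\sigma,u)>0$, then $d(\sigma,u)\ge1-O(\eta/\gamma)$.
\end{lemma}
\begin{proof}
Let $R=R_\sigma\cap[u]=X'\times Y'$ and $s=\lceil\log(1/\eta)\rceil$. Call $\tau\in\{0,1\}^s$ good if $f(\sigma\tau,u)\ge1/2$. The other strings form at most a $2\eta$ fraction of $\{0,1\}^s$, and account for at most a $2\eta$ fraction of $R$.

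For good $\tau$ we have $d(\sigma\tau,u)\le2\eta$ by~\eqref{eq:avg}. The heavier child of $u$ then has fill at least $1/4$ and density at most $4\eta$. Applying Lemma~\ref{lem:fork}(a) at $u$ and at that child gives a grandchild $z_\tau$ of $u$ that carries all but an $O(\eta)$ fraction of $R_{\sigma\tau}\cap[u]$.

Let $S$ be the union of the sets $C(\sigma\tau,z_\tau)$ over good $\tau$. It contains all but an $O(\eta)$ fraction of $R$, and~\eqref{eq:H} gives $\mu(S)\le B2^{-|\sigma|}\le\mu(R)/(1-\eta)$. So the uniform distributions on $R$ and on $S$ are $O(\eta)$-close in total variation.

Consider the following operation on a pair in $[u]$. Find the grandchild $z$ of $u$ on its path. Keep the labels at proper prefixes of $z$ and in the subtree of $z$, and resample all other labels uniformly. This preserves the uniform distribution on $S$, so it changes the uniform distribution on $R$ by $O(\eta)$. It also preserves $z$. Hence, conditioned on an event about $z$ that has probability $\theta$ in $R$, it changes the distribution by $O(\eta/\theta)$.

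Assume that Alice owns $u$. For $y$ uniform in $Y'$, omit the labels at proper prefixes of $u$. Split the rest into $\xi_0$ and $\xi_1$, on the subtrees of $u0$ and $u1$, and a remainder $\xi_*$. Each child of $u$ has probability at least $\gamma$, and conditioning on it leaves $y$ uniform in $Y'$. Conditioning on $u0$ shows that the law of $y$ is $O(\eta/\gamma)$-close to a law in which $(\xi_1,\xi_*)$ is uniform and independent of $\xi_0$. Conditioning on $u1$ shows that $\xi_0$ is $O(\eta/\gamma)$-close to uniform. So $(\xi_0,\xi_1,\xi_*)$ is $O(\eta/\gamma)$-close to uniform. That is, $Y'$ has density $1-O(\eta/\gamma)$ among labelings consistent with $u$.

We may assume that this density is at least $3/4$, since otherwise the lemma is trivial. Then each grandchild of $u$ has probability at least $\gamma/4$. Fix $a$. Conditioned on either $ua0$ or $ua1$, the input $x$ is uniform among the members of $X'$ consistent with $ua$. The previous argument, applied to the subtrees of $ua0$ and $ua1$, shows that $X'$ has density $1-O(\eta/\gamma)$ among labelings consistent with $ua$. Average over $a$ and multiply by the density of $Y'$.
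\end{proof}

\begin{lemma}\label{lem:dich}
There are constants $\eta_0,c_2>0$ such that the following holds. If $0<\eta\le\eta_0$, $|\sigma|+\lceil\log(1/\eta)\rceil\le h$ and $f(\sigma,u)\ge1-\eta$, then
\[
d(\sigma,u)\ge1-c_2\sqrt\eta\qquad\text{or}\qquad\gamma(\sigma,u)\le\eta^2d(\sigma,u).
\]
\end{lemma}
\begin{proof}
If $\gamma(\sigma,u)\ge\sqrt\eta$, use Lemma~\ref{lem:product}. Otherwise the heavier child satisfies $f(\sigma,ua)\ge1-2\sqrt\eta$. Let $j$ be the largest integer with $2^j\le1/(8\sqrt\eta)$. By~\eqref{eq:avg}, $f(\sigma\tau,ua)\ge3/4$ for all $\tau\in\{0,1\}^j$. Lemma~\ref{lem:fork}(b) gives $\gamma(\sigma,u)\le c_1(32\sqrt\eta\,d(\sigma,u))^{15}$, which is at most $\eta^2d(\sigma,u)$ if $\eta_0$ is small.
\end{proof}

The next lemma controls all continuations. The allowed slack in $B$ is a constant that does not depend on their length $J$.

\begin{lemma}\label{lem:rigid}
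There are constants $\eta\in(0,1/20)$ and $s_0$ such that the following holds. Suppose that the position is $(1+\eta,h)$-bounded, and that an integer $J\ge1$ satisfies $J+s_0\le h$ and $2^J(1-pq)\le\eta/2$. Then there is a bijection $\varphi$ on strings of length at most $J$, preserving lengths and prefixes, such that:
\begin{enumerate}
\item[(i)] $d(\sigma,\varphi(\sigma))\ge1-\eta$ whenever $|\sigma|\le J$;
\item[(ii)] in the next $J$ timesteps the parties alternate, starting with the owner of $v$;
\item[(iii)] for each bit $c$, all but a $2^{-3J}$ fraction of $R_c$ leads through $\varphi(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $\eta\le\eta_0/4$ sufficiently small, $s_0=\lceil\log(1/\eta)\rceil$ and $B=1+\eta$. Note that $d(\sigma,u)=Bf(\sigma,u)$ when $|\sigma|=|u|$. Set $\varphi(\lambda)=\lambda$, which satisfies~(i). Let $1\le n\le J$, and suppose that $\varphi$ is defined and satisfies~(i) on strings shorter than $n$.

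\emph{Extending $\varphi$.} Let $|\sigma|=n-1$ and $u=\varphi(\sigma)$. Then $f(\sigma,u)\ge1-2\eta$, so $f(\sigma c,u)\ge1-4\eta$ for both bits $c$. Also $d(\sigma c,u)\le B/2$, which excludes the first alternative of Lemma~\ref{lem:dich} with parameter $4\eta$. Therefore
\begin{equation}\label{eq:coarse}
\gamma(\sigma c,u)\le16\eta^2.
\end{equation}
Let $\varphi(\sigma c)$ be the heavier child of $u$ in $R_{\sigma c}$. Then
\begin{equation}\label{eq:weak}
d(\sigma c,\varphi(\sigma c))\ge f(\sigma c,\varphi(\sigma c))\ge(1-4\eta)(1-16\eta^2)>1/2.
\end{equation}
Since $R_{\sigma0}$ and $R_{\sigma1}$ are disjoint, $\varphi(\sigma0)\ne\varphi(\sigma1)$. So the bit $c$ changes the distribution of the label of $u$. In a rectangle, only a bit sent by the owner of $u$ can do this. This proves~(ii) for the $n$-th timestep.

\emph{Restoring (i).} Let $\sigma$ have any length $i<n$, and put $u=\varphi(\sigma)$ and $j=n-i-1$. By~\eqref{eq:weak}, every $\tau\in\{0,1\}^j$ satisfies
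\[
f(\sigma c\tau,\varphi(\sigma c))\ge f(\sigma c\tau,\varphi(\sigma c\tau))>1/2.
\]
Lemma~\ref{lem:fork}(b) gives $\gamma(\sigma c,u)\le c_12^{15-15j}$. The bound~\eqref{eq:coarse} also holds for this $\sigma$, from the step that defined $\varphi(\sigma c)$. Taking the geometric mean of the two, with weights $1/4$ and $3/4$, we get
\begin{equation}\label{eq:fine}
\gamma(\sigma c,u)\le c_3\eta^{3/2}2^{-3j},
\end{equation}
where $c_3$ does not depend on $\eta$.

Put $D(\sigma)=1-d(\sigma,\varphi(\sigma))$ and $u'=\varphi(\sigma c)$. The density at $u$ is the average of the densities at its children, so $1-d(\sigma,u')\le2D(\sigma)$. Moreover $d(\sigma,u')=d(\sigma c,u')+d(\sigma\bar c,u')$, and $u'$ is the lighter child in $R_{\sigma\bar c}$. Hence
\[
D(\sigma c)\le2D(\sigma)+2\gamma(\sigma\bar c,u).
\]
Iterate this along any string of length $n$ and use~\eqref{eq:fine}. The value of $D$ at that string is at most
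\[
2^n(1-pq)+2c_3\eta^{3/2}\sum_{j\ge0}2^j2^{-3j}\le\eta/2+3c_3\eta^{3/2}\le\eta.
\]
This completes the induction. Item~(iii) is~\eqref{eq:fine} with $n=J$ and $i=0$, since $8c_3\eta^{3/2}\le1$.
\end{proof}

\subparagraph*{The attack.}
The adversary proceeds in phases, each of which uses at most one erasure.

\begin{lemma}\label{lem:phase}
There are constants $\varepsilon\in(0,1)$ and $k_0\ge8$ such that the following holds for every odd $k\ge k_0$. A position of weight $w\ge1$ at time $t\le N/4-6k$ has an extension by at most $6k$ timesteps that either
\begin{enumerate}
\item adds no erasure and has weight at least $2^\varepsilon w$, or
\item adds one erasure and has weight at least $2^{k/8+2}w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\eta$ and $s_0$ from Lemma~\ref{lem:rigid}. Choose $\varepsilon\le\min\{\eta_0/2,1/12\}$ so that
\[
\frac1{1-2\varepsilon}\le1+\eta\qquad\text{and}\qquad5c_2\sqrt{2\varepsilon}\le\eta^3/64.
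\]
Let $k_0=\max\{42,s_0,\lceil\log(1/\varepsilon)\rceil\}$. Call the given position $P$, and suppose that the first alternative fails. Since $2^\varepsilon\le1/(1-\varepsilon)$, all noiseless extensions by at most $6k$ timesteps have weight at most $M=w/(1-\varepsilon)$. So $P$ is $(B,6k)$-bounded with $B=pq/(1-\varepsilon)$, and $f(\lambda,\lambda)=1-\varepsilon$.

\emph{Step 1: making $pq$ close to $1$.}
Start at $u=\lambda$, and move to the heavier child as long as $\gamma(\lambda,u)\le4\varepsilon^2d(\lambda,u)$. A move multiplies the fill by $1-\gamma$ and the density by $2(1-\gamma)\ge3/2$. Densities are at most $1$, so those along the walk sum to at most $3$. The fill therefore stays at least $1-\varepsilon-12\varepsilon^2\ge1-2\varepsilon$. In particular $\langle\lambda,u\rangle$ has weight at least $Mf(\lambda,u)\ge1/2$, so the walk stops by depth $t+1$ of the full tree.

At the final node, Lemma~\ref{lem:dich} gives $d(\lambda,u)\ge1-c_2\sqrt{2\varepsilon}$. Let $\ell$ be the lag of $\langle\lambda,u\rangle$. Then
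\[
M=2^\ell\,\frac{d(\lambda,u)}{f(\lambda,u)}\le(1+\eta)2^\ell.
\]
Hence $2^\ell\ge w/2$. Also, every noiseless extension of $P$ by at most $4k$ timesteps that has lag $\ell$ is $(1+\eta,2k)$-bounded.

\emph{Step 2: making $pq$ exponentially close to $1$.}
At such a position, let $1-\alpha$ be the one of $p,q$ that belongs to the owner of the current node, and let $1-\beta$ be the other. Put $\Delta=3\alpha+2\beta$, so that $1-pq\le\Delta\le5(1-pq)$. After Step~1 we have $\Delta\le\eta^3/64$.

Suppose that $\Delta>2^{-k}\eta/2$. Apply Lemma~\ref{lem:rigid} to the current position with $J=\lfloor\log(\eta/(2\Delta))\rfloor$. Then $1\le J\le k$ and $2^{-3J}\le(4\Delta/\eta)^3\le\Delta^2$.

Both extensions $\langle c,\varphi(c)\rangle$ have lag $\ell$. In them, let $1-\alpha_c$ and $1-\beta_c$ be the densities of the party that just spoke and of the party that listened. By~(ii) and~(iii),
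\[
\tfrac12(\alpha_0+\alpha_1)\le1-(1-\alpha)(1-\Delta^2)\le\alpha+\Delta^2.
\]
The listener's set is unchanged, and it is projected to two disjoint subtrees. So $(1-\beta_0)(1-\beta_1)\ge1-\beta$, which gives $\beta_0,\beta_1\le\beta$ and $\beta_0+\beta_1\le\beta+\beta^2$. The listener owns the new node, so the new value of $\Delta$ is $3\beta_c+2\alpha_c$. Its average over $c$ is at most
\[
2\alpha+\tfrac32\beta+3\Delta^2\le\tfrac34\Delta+3\Delta^2\le\tfrac45\Delta.
\]
Choose the better $c$ and repeat. Since $(4/5)^4<1/2$, within $4k$ timesteps we reach a position of lag $\ell$ with $1-pq\le2^{-k}\eta/2$.

\emph{Step 3: the erasure.}
Apply Lemma~\ref{lem:rigid} to this position with $J=k=2n+1$. Say that Alice owns the current node. Erase her next bit and deliver the following $2n$ bits. Prescribe her $n$ delivered bits to be $0$. In each of Bob's $n$ timesteps, choose a bit that at least half of his remaining inputs send, given what he has received, and discard his other inputs. This defines a string $\tau\in\{0,1\}^{2n}$ and a set $Y^*$ of density at least $q2^{-n}$.

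Alice is not told of the erasure. So for either bit $c$, every pair in $X_{c\tau}\times Y^*$ produces the received symbols $\bot\tau$.

By~(i), $X_{c\tau}$ contains at least half of the labelings consistent with $\varphi(c\tau)$. Consistency fixes $n$ of Alice's labels in the subtree of $\varphi(c)$. Hence the members of $X_{c\tau}$ consistent with $\varphi(c)$ project to that subtree with density at least $2^{-n-1}$. This holds for both values of $c$.

The densities of the projections of $Y^*$ to the subtrees of $\varphi(0)$ and $\varphi(1)$ have product at least $q2^{-n}$. Choose $c$ for which the density is at least $2^{-n/2-1}$. We obtain a position at $\varphi(c)$ with lag $\ell+2n$ and weight at least
\[
2^{\ell+2n}\cdot2^{-n-1}\cdot2^{-n/2-1}\ge2^{n/2-3}w\ge2^{k/8+2}w.\qedhere
\]
\end{proof}

We now return to the real scheme and convert weight into length.

\begin{lemma}\label{lem:final}
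Suppose that the scheme is correct and has length at most $L$ whenever there are at most $T$ erasures. If some position at time $t\le N/4$ has weight $w\ge1$ and $e\le T$ erasures, then
\[
L\ge N+2(T-e)+\log w-2.
\]
\end{lemma}
\begin{proof}
Let $r_A$ and $r_B$ be the numbers of Alice's and Bob's levels from depth $|v|$ to depth $N-1$. For a fixed $y\in Y$, each leaf is reached by at most a $2^{-r_A}$ fraction of Alice's labelings of the subtree of $v$. So the inputs in $X$ yield at least $p2^{r_A}$ different transcripts. Since $w\ge1$, we have $p\ge2^{|v|-t}$, and thus $p2^{r_A}\ge2^{N/4-1}\ge2$. The same holds with the parties exchanged.

No party terminates by time $t$ on any pair in $X\times Y$. Otherwise, take the earliest such termination, say by Alice on input $x$. Until then the scheme and its variant agree on $X\times Y$. So she has the same view, and gives the same output, for all $y\in Y$, although these inputs yield at least two transcripts. The position therefore describes executions of the real scheme.

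Let $T'=T-e$, and let $n_A$ and $n_B$ count Alice's and Bob's timesteps in $(t,L]$. Fix $y\in Y$, and erase the first $\min\{T',n_A\}$ of these timesteps of Alice. Bob's output is determined by what he receives in her remaining ones. He must distinguish at least two transcripts, so $n_A>T'$. He receives a string of bits followed by silences, and there are fewer than $2^{n_A-T'+1}$ such strings. Hence $n_A\ge T'+r_A+\log p-1$.

The symmetric attack gives $n_B\ge T'+r_B+\log q-1$. Since the order of speaking is fixed, we may add the two bounds:
\[
L-t\ge2T'+N-|v|+\log(pq)-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T_0=\min\{N,T\}$, and choose an odd $k$ between $k_0\sqrt{N/T_0}$ and $3k_0\sqrt{N/T_0}$. Starting from the initial position, apply Lemma~\ref{lem:phase} until it has been applied $\lfloor N/(24k)\rfloor$ times or $T$ erasures have been used. The time never exceeds $N/4$.

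Let $g=\log w-2e$, where $w$ is the current weight and $e$ is the number of erasures used. Initially $g=0$. Every phase increases $g$ by at least $\varepsilon$, and a phase with an erasure increases it by at least $k/8$. So at the end, for large $N$,
\[
g\ge\min\Big\{\varepsilon\Big\lfloor\frac N{24k}\Big\rfloor,\ \frac{Tk}8\Big\}=\Omega\big(\sqrt{NT_0}\big).
\]
Lemma~\ref{lem:final} gives $L\ge N+2T+g-2$.
\end{proof}

The overhead of Theorem~\ref{thm:main} at $T=0$ is also unavoidable. Suppose that a scheme has length at most $N+C\sqrt N$ under at most one erasure. Run the phases with $T=1$ and the least odd $k>8C\sqrt N$. By Lemma~\ref{lem:final}, no phase can use the erasure. We reach weight $2^{\Omega(\sqrt N/C)}$ without noise, and Lemma~\ref{lem:final} with $T=0$ gives a noiseless execution of length $N+\Omega(\sqrt N/C)$.

\subsection{Noise Resilience and Code Rate}

Consider deterministic binary schemes of fixed length $L$ and fixed order of speaking that withstand $\delta L$ erasures. Let $R(\delta)$ be the best asymptotic rate $N/L$ at which they can simulate all alternating protocols.

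\begin{corollary}
$R(\delta)=1-\Theta(\sqrt\delta)$ as $\delta\to0$. For every $0<\delta<1/2$,
\[
\frac{1-2\delta}{153}\le R(\delta)\le1-2\delta.
\]
\end{corollary}
\begin{proof}
Run the scheme of Theorem~\ref{thm:main} or Theorem~\ref{thm:high} for exactly $L$ timesteps. Let Alice send zeros once she has finished, and let each party output its first complete transcript. This is correct whenever the length bound for $T=\lfloor\delta L\rfloor$ is at most $L$. We obtain the rates $1-O(\sqrt\delta)$ and $(1-2\delta)/153$, respectively.

Conversely, Theorem~\ref{thm:lower} shows that every achievable rate $R$ satisfies
\[
R+2\delta+c\sqrt{R\min\{R,\delta\}}\le1,
\]
which gives both upper bounds.
\end{proof}

\end{document}
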